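\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A maximum principle up to the Eckhaus boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rolls of the real Ginzburg-Landau equation are spectrally stable exactly when their wave number is at most $1/\sqrt3$ in modulus. We show that a nonlinear maximum principle lies behind this criterion. In every space dimension we give an explicit invariant set of functions without zeros which contains a state with any prescribed Lipschitz phase of slope at most $1/\sqrt3$. Such data never produce a phase slip or a vortex. No smallness, localization or slow variation is assumed, and the constant is optimal. On the line, all solutions in this set approach solutions of the phase diffusion equation uniformly in space, although that equation degenerates at the Eckhaus boundary. In particular, diffusive mixing holds for large data and for all wave numbers in the closed Eckhaus band.
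\end{abstract}

\section{Introduction}

The real Ginzburg-Landau equation
\begin{equation}\label{GL}
\partial_t A=\Delta A+A-A|A|^2,\qquad t\ge0,\quad x\in\R^d,\quad A(x,t)\in\mathbb C,
\end{equation}
is the standard model for the envelope of a stationary pattern near onset. Its rolls
\[
A_q=\sqrt{1-|q|^2}\,e^{iq\cdot x}
\]
are spectrally stable if and only if $|q|\le q_*:=1/\sqrt3$, cf.~\cite{Eck}. Beyond this Eckhaus boundary a pattern sheds rolls by phase slips, at which the solution vanishes and its winding changes \cite{EGW}.

In applications the criterion is used locally. A pattern whose local wave number lies in the band everywhere is expected to stay free of defects. For $d=1$ its phase is expected to follow the phase diffusion equation
\begin{equation}\label{PD}
\partial_t\Phi=\partial_x h(\partial_x\Phi),\qquad h'(k)=\frac{1-3k^2}{1-k^2}.
\end{equation}

The results in the literature which support this picture are perturbative. For $q^2<1/3$, stability was shown for small localized perturbations in \cite{CEE} and for small perturbations in $C^2_{\rm ub}$ in \cite{HRS}. Solutions which mix two wave numbers $q_\pm$ were constructed in \cite{BK} for small $q_\pm$ and in \cite{GM} for all $q_\pm$ in the open band, and they are stable under small perturbations. In \cite{MS}, equation \eqref{PD} was justified for slowly varying data on finite intervals of the slow time. For general wave trains, large phase modulations with small gradient were treated in \cite{AR}. On the boundary itself, Guillod, Schneider, Wittwer and Zimmermann \cite{GSWZ} proved that small localized perturbations decay like $t^{-1/4}$. See \cite{Bu} for a related small-data result for the complex equation.

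The obstacle to a large-data theory is that \eqref{GL} has no comparison principle, and that the local wave number can overshoot its initial range. We therefore constrain an auxiliary phase in place of the true one. For $0\le\gamma<1/\sqrt2$ and $r=\sqrt{1-\gamma^2}$, let $\E_\gamma$ be the set of all $A\in L^\infty(\R^d,\mathbb C)$ for which there is a real Lipschitz function $\vartheta$, called a \emph{reference phase}, with
\begin{equation}\label{class}
|\nabla\vartheta|^2+|A-re^{i\vartheta}|^2\le\gamma^2\qquad\text{almost everywhere.}
\end{equation}
We write $\E=\E_{q_*}$. Elements of $\E_\gamma$ satisfy $|A|\ge r-\gamma>0$. Since $(\rho-r)^2\le\rho^2-r^2$ for $\rho\ge r$, the set $\E_\gamma$ contains
\[
\sqrt{1-|\nabla\vartheta|^2}\,e^{i\vartheta}\qquad\text{for every Lipschitz $\vartheta$ with }|\nabla\vartheta|\le\gamma .
\]
Our main result is the following.

\begin{theorem}\label{th1}
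Let $d\ge1$.

{\rm a)} If $\gamma^2\le1/3$ and $A_0\in\E_\gamma$, then the solution of \eqref{GL} with $A|_{t=0}=A_0$ lies in $\E_\gamma$ for all $t\ge0$. In particular,
\[
|A(x,t)|\ge\frac{\sqrt2-1}{\sqrt3}\qquad\text{for all }x\in\R^d,\ t>0 .
\]

{\rm b)} If $1/3<\gamma^2<1/2$, then $\E_\gamma$ contains a periodic function whose solution has a zero at some positive time.
\end{theorem}

On the line we also determine the long-time behavior of all these solutions. For $t>0$ write $A=\rho e^{i\phi}$, where $\phi$ is the continuous branch of the phase which, for small $t$, is within $\pi/2$ of a given reference phase $\vartheta_0$ of $A_0$. By a solution of \eqref{PD} we mean a continuous distributional solution with $|\Phi_x|\le q_*$ and $\Phi_t\in L^2_{\rm loc}$.

\begin{theorem}\label{th2}
Let $d=1$. There are $C,\alpha>0$ and a function $\eta$ with $\eta(t)\to0$ as $t\to\infty$ such that the following holds for every $A_0\in\E$ with reference phase $\vartheta_0$. Equation \eqref{PD} has a unique solution $\Phi$ with $\Phi|_{t=0}=\vartheta_0$, and for all $t\ge1$
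\begin{align}
\|A_t\|_\infty+\|\rho_x\|_\infty+\|\phi_{xx}\|_\infty+\|\rho^2+\phi_x^2-1\|_\infty&\le Ct^{-\alpha},\label{dec}\\
t^{-1/2}\|\phi-\Phi\|_\infty+\|\phi_x-\Phi_x\|_\infty&\le\eta(t).\label{conv}
\end{align}
\end{theorem}

\begin{corollary}\label{mix}
Let $q_\pm\in[-q_*,q_*]$. In Theorem \ref{th2}, assume that as $x\to\pm\infty$ either $\vartheta_0'\to q_\pm$ or $\vartheta_0-q_\pm x$ stays bounded. Then
\[
\sup_{x\in\R}\Big(|\phi_x-K(x/\sqrt t)|+|\rho^2-1+K(x/\sqrt t)^2|\Big)\to0\qquad(t\to\infty),
\]
where $K(x/\sqrt t)$ is the $x$-derivative of the solution of \eqref{PD} with datum $q_\pm x$ for $\pm x\ge0$.
\end{corollary}

Two special cases show the size of the data which are covered. First, the choice $\vartheta_0=qx$ shows that $A_q$ is asymptotically stable, in amplitude and wave number, under all measurable perturbations with
\[
\|A_0-A_q\|_\infty\le\delta(q):=\sqrt{1/3-q^2}+\sqrt{2/3}-\sqrt{1-q^2}.
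\]
As $q\uparrow q_*$ this radius is optimal up to a factor $\sqrt3$, because the equilibrium $e^{iqx}(\sqrt2\,q+i\beta\tanh(\beta x/\sqrt2))$, $\beta^2=1-3q^2$, has distance $(\sqrt3+o(1))\delta(q)$ from $A_q$.

Second, the boundary roll $A_{q_*}$ absorbs a phase lag $\vartheta_0=q_*x-\psi(x)$ of any finite size, provided $0\le\psi'\le2q_*$. This complements the result of \cite{GSWZ} but does not contain it, since perturbations without a net lag in general lie outside $\E$.

The proof of Theorem \ref{th1} lets the reference phase evolve by its own heat equation, in the spirit of DeTurck's gauge \cite{DeT}. The source term of this equation is chosen so that the ball \eqref{class} becomes an invariant region in the sense of \cite{We,CCS}. For Theorem \ref{th2} we start from the local energy balance of extended gradient systems \cite{GS}. We combine it with a compactness iteration as in \cite{AL}, carried out in the intrinsic cylinders of degenerate diffusion \cite{DiB}. We do not find the optimal exponent $\alpha$, and we do not prove Theorem \ref{th2} for $d\ge2$.

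Section \ref{sec2} introduces the moving frame and explains formally why the Eckhaus condition appears. Theorem \ref{th1} a) is proved in Section \ref{sec3}. In Section \ref{sec4} we bound the distance from the rolls by the dissipation, and in Section \ref{sec5} we prove Theorem \ref{th2} and Corollary \ref{mix}. Appendix \ref{appA} contains the proof of Theorem \ref{th1} b).

\medskip\noindent
{\bf Notation.} Solutions of \eqref{GL} are bounded mild solutions. They are smooth for $t>0$ and satisfy $|A|\le\max(1,\|A_0\|_\infty)$. Subscripts $x,t,\xi,\tau$ denote derivatives, and $U_\pm=\max(\pm U,0)$. The constants $C$ and $\alpha>0$ may change from line to line.

\section{The choice of variables}\label{sec2}

\subsection{Equations in a moving frame}

Given a solution $A$ and a real function $H$ on $\mathbb C$, we define $\vartheta$ by
\begin{equation}\label{gauge}
\vartheta_t=\Delta\vartheta+H(Ae^{-i\vartheta}),
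\end{equation}
and we set $\kappa=\nabla\vartheta$ and $B=Ae^{-i\vartheta}=r+p+iv$ with real $p,v$. Then
\begin{equation}\label{frame}
\begin{aligned}
B_t&=\Delta B+2i\kappa\cdot\nabla B-iHB+(1-|B|^2-|\kappa|^2)B,\\
\kappa_t&=\Delta\kappa+\nabla H .
\end{aligned}
\end{equation}
Condition \eqref{class} reads $P\le0$, where
\[
P=\tfrac12\big(|\kappa|^2+p^2+v^2-\gamma^2\big).
\]
Since $1-|B|^2-|\kappa|^2=-2(rp+P)$, system \eqref{frame} gives the exact identity
\begin{equation}\label{Peq}
\begin{aligned}
(\partial_t-\Delta)P={}&-|\nabla\kappa|^2-|\nabla p|^2-|\nabla v|^2+\kappa\cdot(\nabla H+2v\nabla p-2p\nabla v)\\
&-rvH-2(rp+P)(rp+p^2+v^2).
\end{aligned}
\end{equation}

\subsection{Formal origin of the Eckhaus condition}

This subsection is only motivation. At the boundary the critical eigenvalue curve is $-\frac34\xi^4+\mathcal O(\xi^6)$, cf.~\cite{GSWZ}. Small deviations of the local wave number $k$ from $q_*$ are thus propagated by a kernel which changes sign, and one cannot expect $k\le q_*$ to persist. The set $\E$ tolerates overshoots of $k$, but only if they are too weak to create a bound state of a Schr\"odinger operator, see \eqref{schr} below.

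The choice $H=-2pv$ removes the terms $v\nabla p$ and $pv^2$ from \eqref{Peq}. On $\{P=0\}$ and for small $p$, what remains besides negative squares is
\[
-|\nabla v|^2-4p\,\kappa\cdot\nabla v-2r^2p^2 .
\]
This form is nonpositive for all $|\kappa|\le\gamma$ if and only if $2\gamma^2\le r^2$, that is, $\gamma^2\le1/3$. At equality the cubic terms matter, and $H$ needs one correction.

\section{The maximum principle}\label{sec3}

\subsection{A sum of squares}

Put $a=p/r$, $b=v/r$ and $\Gamma=(2+a)^2+4b^2$. From now on
\[
H=-2pv(1+a).
\]

\begin{lemma}\label{sos}
With $c=2p^2\Gamma-2(rp+p^2+v^2)$ we have
\begin{equation}\label{key}
(\partial_t-\Delta)P=cP-|\nabla\kappa|^2-|\nabla p+2av\kappa|^2-|\nabla v+(2+a)p\kappa|^2-r^2p^2G,
\end{equation}
where
\[
G=\Big(\frac12-\frac{\gamma^2}{r^2}\Big)\Gamma+\Big(2b^2+a+\frac54a^2\Big)^2+a^2\Big(\frac52+\frac32a-\frac9{16}a^2\Big).
\]
In particular, $G\ge\frac7{16}a^2$ if $\gamma^2\le1/3$ and $|a|\le1$.
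\end{lemma}

\begin{proof}
For our $H$,
\begin{align*}
\nabla H+2v\nabla p-2p\nabla v&=-4av\nabla p-2(2+a)p\nabla v,\\
-rvH-2rp(rp+p^2+v^2)&=-2r^2p^2(1+a-b^2).
\end{align*}
Completing the squares in \eqref{Peq} produces the term $p^2\Gamma|\kappa|^2$, into which we insert $|\kappa|^2=\gamma^2-r^2(a^2+b^2)+2P$. This gives \eqref{key} with
\[
G=2(1+a-b^2)-(\gamma^2/r^2-a^2-b^2)\Gamma .
\]
Both expressions for $G$ expand to
\[
\big(\tfrac12-\gamma^2/r^2\big)\Gamma+\tfrac72a^2+4a^3+a^4+(4a+5a^2)b^2+4b^4 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th1} a)}

Let $\vartheta_0$ be a reference phase of $A_0$. Since $A$ is bounded, the nonlinearity in \eqref{gauge} is bounded and globally Lipschitz in $\vartheta$. Hence \eqref{gauge} has a global mild solution with datum $\vartheta_0$. It is smooth for $t>0$, and $\kappa$ is bounded on finite time intervals.

For $t\le1$, Duhamel's formula and the Lipschitz bound on $\vartheta_0$ give, uniformly in $x$,
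\[
\vartheta=\vartheta_0+\mathcal O(\sqrt t),\qquad \kappa=e^{t\Delta}\kappa_0+\mathcal O(\sqrt t),\qquad B=e^{t\Delta}B_0+\mathcal O(\sqrt t).
\]
As $P$ is a convex function of $(B,\kappa)$, Jensen's inequality yields $P\le C\sqrt t$.

Next we show that $(\partial_t-\Delta)P\le CP$ on $\{P\ge0\}$. The functions $c$ and $r^2p^2G$ are bounded because $|B|=|A|$. Where $|a|\le1$ we use $G\ge0$. Where $|a|>1$ we have $P\ge\frac12(r^2-\gamma^2)\ge\frac16$, so the last term in \eqref{key} is again at most $CP$.

The scalar maximum principle on $[s,t]$ now gives $P(\cdot,t)\le Ce^{Ct}\sqrt s$. Letting $s\to0$ we obtain $P\le0$. Thus $\vartheta(\cdot,t)$ is a reference phase of $A(\cdot,t)$. \qed

\medskip
We record three facts for later use. First, $\phi=\vartheta+\chi$ with $\chi=\arg B$ and $|\chi|\le\pi/4$. Second, by parabolic regularity, $A$, $B$, $\kappa$, $\nabla\phi$ and all their derivatives are bounded for $t\ge1/2$, uniformly over the data. Third, if $A_n\in\E_{\gamma_n}$, $\gamma_n\to\gamma$ and $A_n\to A$ locally uniformly, then $A\in\E_\gamma$. This follows from the Arzel\`a-Ascoli theorem for the reference phases.

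\section{Preparations for the long-time analysis}\label{sec4}

\subsection{Balance laws}

Let $d=1$ and $A_0\in\E$. We use the abbreviations
\[
k=\phi_x,\qquad J=\rho^2k,\qquad U=\tfrac23-\rho^2,\qquad D=|A_t|^2,
\]
\[
E=\tfrac12|A_x|^2+\tfrac14(1-\rho^2)^2,\qquad T=\tfrac12|A_x|^2-\tfrac14(1-\rho^2)^2 .
\]
Direct differentiation of these quantities along \eqref{GL} gives
\begin{equation}\label{bal}
J_x=\rho^2\phi_t,\qquad T_x=\rho_x\rho_t+J\phi_t,\qquad E_t=T_{xx}-D,
\end{equation}
and
\begin{equation}\label{Ueq}
F:=U_{xx}-U_t=\tfrac13-4T-3U^2=-2\rho^2(\rho^2+k^2-1)-2\rho_x^2 .
\end{equation}
Since $E$ and $T$ are bounded, testing the last identity in \eqref{bal} with a cut-off function of width $\ell\ge1$ yields
\begin{equation}\label{diss}
\int_s^{s+\ell^2}\!\!\int_{|x-x_0|\le\ell}D\,dx\,dt\le C\ell\qquad(s\ge1).
\end{equation}

The constraint enters through one more inequality. We have $|B-r|^2\ge r^2\sin^2\chi=2q_*^2\sin^2\chi$, so \eqref{class} implies $\kappa\le q_*\cos^2\chi$. Therefore $w=\tan\chi$ satisfies $w_x\ge k-q_*+kw^2$. Multiplying by $f^2$ and integrating by parts gives
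\begin{equation}\label{schr}
\int(k-q_*)f^2\,dx\le\int\frac{f_x^2}{k}\,dx
\end{equation}
for all real test functions $f$ supported in $\{k>0\}$.

\subsection{The equilibria in the invariant set}

\begin{lemma}\label{equil}
Let $A\in\E$ be an equilibrium, and assume that $d=1$ or that $A$ is periodic with respect to a lattice in $\R^d$. Then $A$ is a roll $A_q$ with $|q|\le q_*$, up to a constant phase.
\end{lemma}

\begin{proof}
If $\rho$ is constant, then $\phi$ is harmonic with bounded gradient, so $\nabla\phi=q$ is constant. Since $\phi-\vartheta$ is bounded, $|q|\le q_*$.

Suppose that $\rho$ is not constant. Let $\gamma\in(0,q_*]$ be minimal with $A\in\E_\gamma$, and solve \eqref{gauge} for this $\gamma$. By minimality, no reference phase of $A$ has $\sup P<0$.

If $P(x_0,1)=0$ for some $x_0$, the strong maximum principle gives $P\equiv0$ for $0<t\le1$. Then \eqref{key} forces $p=0$ and $\nabla v=0$, so $\rho$ is constant. Hence $P(\cdot,1)<0$ everywhere. The same argument applies to limits of translates. So if $P(x_n,1)\to0$, a subsequence of $\rho(\cdot+x_n)$ tends locally to a constant. This excludes periodic $\rho$.

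For $d=1$, \eqref{Ueq} reads $U_{xx}+3U^2={\rm const}$. The only remaining case is therefore a homoclinic orbit, on which
\[
\rho<\rho_\infty,\qquad(\rho,k)\to(\rho_\infty,k_\infty)\ \text{ as }|x|\to\infty,\qquad\rho_\infty^2+k_\infty^2=1 .
\]
After complex conjugation we may assume $k_\infty\ge0$.

Let $k_\infty<\gamma$. The expression
\[
P[\chi]=\tfrac12\big((k-\chi_x)^2+\rho^2+r^2-2r\rho\cos\chi-\gamma^2\big)
\]
is convex in $(\chi,\chi_x)$ for $|\chi|\le\pi/4$. Moreover, $P[0]$ is bounded and has a negative limit at infinity. With $\chi$ taken at time $1$ and small $s>0$, we get
\[
\sup P[(1-s)\chi]\le\sup\big((1-s)P[\chi]+sP[0]\big)<0,
\]
which contradicts minimality.

Let $k_\infty\ge\gamma$. Since $J$ is constant, $k>\gamma$, and so $\chi_x>\gamma-\kappa\ge r^2\sin^2\chi/(2\gamma)$. Then $\chi$ is strictly increasing and bounded, and both of its limits must vanish. This is impossible.
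\end{proof}

\begin{remark}
On a torus of any dimension and size, $\omega$-limit sets of \eqref{GL} consist of equilibria. Hence every periodic solution in $\E$ converges to the circle of rolls with its initial winding numbers. On the line, \eqref{dec} and Lemma \ref{equil} show that the rolls are the only solutions which lie in $\E$ for all $t\in\R$.
\end{remark}

\subsection{The distance from the rolls}

On a stable roll $J=k-k^3$. We extend this law to a strictly increasing function and measure the deviation from a roll by $\varepsilon$:
\[
j(k)=\int_0^k|1-3s^2|\,ds,\qquad\varepsilon=|\rho_x|+|\rho^2+k^2-1|+|J-j(k)| .
\]
The next estimate is uniform up to the Eckhaus boundary.

\begin{lemma}\label{loc}
For $A_0\in\E$, $t\ge1$, $\ell>0$ and $y=\int_{|x-x_0|\le\ell}D(x,t)\,dx$ we have
\[
\varepsilon(x_0,t)\le C\big(y^{1/3}+\ell^{-3}\big).
\]
\end{lemma}

\begin{proof}
We may assume $y\le1$ and $\ell\ge2$. It suffices to show that $M=U_+^{1/2}+|U_x|^{1/3}$ satisfies
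\begin{equation}\label{Mb}
M(x_0,t)\le C\big(y^{1/9}+\ell^{-1}\big).
\end{equation}
Indeed, $F=U_{xx}-U_t$, $F_x=-6UU_x-4T_x$, and $|U_t|+|T_x|\le C\sqrt D$. So the mean and the oscillation of $F$ on a unit interval are at most $C(\sup M^3+y^{1/2})$. By \eqref{Ueq} this bounds $\rho^2+k^2-1$. Finally, $k^2-q_*^2=U+(\rho^2+k^2-1)$ implies $|J-j(k)|\le C(|\rho^2+k^2-1|+U_+^2)$.

We prove \eqref{Mb} by rescaling, as in \cite{PQS}. If it fails, there is a sequence of solutions, times and intervals with $M(x_n)\ge n(y_n^{1/9}+\ell_n^{-1})$. Let $x_n'$ maximize $(\ell_n-|x-x_n|)M(x)$ and put $M_n=M(x_n')$. Then $M_n\ge M(x_n)$. The interval $|x-x_n'|\le n/(2M_n)$ lies in the original one, and $M\le2M_n$ on it.

Since $M$ is bounded, $y_n\to0$. So the translates by $x_n'$ converge along a subsequence to an equilibrium in $\E$, and Lemma \ref{equil} gives $M_n\to0$. Set
\[
u_n(X)=M_n^{-2}U(x_n'+X/M_n),\qquad F_n(X)=M_n^{-4}F(x_n'+X/M_n).
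\]
For $|X|\le n/2$ we have $u_n\le4$, $|u_n'|\le8$ and
\[
u_n''=F_n+f_1,\qquad F_n'=-6u_nu_n'+f_2,\qquad\|f_1\|_{L^2}^2+\|f_2\|_{L^2}^2\le Cy_nM_n^{-9}\to0 .
\]
Moreover $(u_n)_+^{1/2}+|u_n'|^{1/3}=1$ at $X=0$. Testing $u_n'''+6u_nu_n'=f_1'+f_2$ with $\zeta^2u_n'$, for a cut-off function $\zeta$, gives
\[
\int\zeta^2\big((u_n'')^2+(u_n)_-(u_n')^2\big)\,dX\le C_\zeta .
\]
If $u_n(0)\to-\infty$, then $u_n'\to0$ locally uniformly, which contradicts the normalization at $X=0$.

Hence a subsequence converges in $C^1_{\rm loc}$ to a solution $u$ of $u''+3u^2=c_0$ which is not a nonpositive constant. Since $u'$ is bounded, the first integral shows that $u$ is bounded, and so $c_0>0$. The $F_n$ are locally bounded, and therefore $k^2=q_*^2+M_n^2u_n+\mathcal O(M_n^4)$. After conjugation we may assume $k>0$, and \eqref{schr} gives in the limit
\begin{equation}\label{schr2}
\int\big((f')^2-\tfrac12uf^2\big)\,dX\ge0\qquad\text{for all }f\in H^1(\R).
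\end{equation}

By scaling we may take $c_0=3$. Then $u>-1$ and $(u')^2\le2(1+u)^2(2-u)$. Equality holds on the homoclinic orbit. The inequality is strict on the periodic orbits, including $u=1$. For $f=\sqrt{1+u}$ it follows that
\[
(f')^2-\tfrac12uf^2\le1-u^2=\tfrac13u'' .
\]
In the periodic case the left-hand side has negative mean, and a wide cut-off of $f$ violates \eqref{schr2}. In the homoclinic case $f$ is a translate of $\sqrt3\,{\rm sech}(\sqrt{3/2}\,X)$ and gives equality in \eqref{schr2}. It would then solve $-f''=\frac12uf$. This is false, since $u\to-1$ at infinity while $f''/f\to3/2$.
\end{proof}

\subsection{The phase diffusion equation}

The function $h\circ j^{-1}$ is $C^1$ on $j([-q_*,q_*])$, with derivative $1/(1-k^2)$ at $j(k)$. So in our class of solutions \eqref{PD} is equivalent to
\begin{equation}\label{PD2}
(1-\Phi_x^2)\Phi_t=\partial_xj(\Phi_x).
\end{equation}

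\begin{lemma}\label{pdl}
Two solutions of \eqref{PD} on an open rectangle satisfy, for every cut-off function $\zeta(x)$,
\begin{equation}\label{contr}
\frac d{dt}\int\zeta^2(\Phi_1-\Phi_2)^2\,dx\le2\int\zeta_x^2(\Phi_1-\Phi_2)^2\,dx .
\end{equation}
For every such solution $\Phi_x$ is continuous.
\end{lemma}

\begin{proof}
Since $0\le h'\le1$, we have $(k_1-k_2)(h(k_1)-h(k_2))\ge(h(k_1)-h(k_2))^2$. Integration by parts and Young's inequality give \eqref{contr}. Applied to $\Phi$ and its time translates, \eqref{contr} shows that $\Phi_t$ lies locally in $L^\infty_tL^2_x$. Hence $h(\Phi_x)$ is H\"older continuous in $x$, locally uniformly in $t$. As $h$ is strictly increasing, $\Phi_x$ is the locally uniform limit of the continuous difference quotients of $\Phi$.
\end{proof}

Solutions on the whole line grow at most linearly in $x$, so we may take $\zeta=e^{-|x|}$ in \eqref{contr}. They are therefore unique and depend continuously on the datum in $L^2(e^{-2|x|}dx)$.

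\section{The long-time estimates}\label{sec5}

Estimate \eqref{diss} says that a solution in $\E$ is close to a roll at most points. To reach all points we show that the dissipation cannot concentrate.

\subsection{Improvement from one scale to the next}

Fix $0\le\zeta_0\in C_c^\infty(-\frac12,\frac12)$ with integral one. For a point $(x_0,t_0)$ and $\ell,\sigma>0$ put
\[
\bar k=\int\zeta_0(\xi)\kappa(x_0+\ell\xi,t_0)\,d\xi\in[-q_*,q_*],\qquad m=j'(\bar k)+\sqrt\sigma,\qquad\nu=\frac\sigma m\le\sqrt\sigma,
\]
\[
Q=\{|x-x_0|\le\ell,\ |t-t_0|\le\ell^2/m\}.
\]
Here $\sigma$ and $\nu$ stand for the oscillations of $J$ and $k$, and $m$ for the diffusivity. We call $(\ell,\sigma)$ \emph{admissible} if
\[
Q\subset\{t\ge1\}\qquad\text{and}\qquad\iint_QD\le\sigma\nu\ell .
\]
By \eqref{diss} there is a universal $\sigma_0\ge1$ such that $(\sqrt{t_0/2},\sigma_0)$ is admissible whenever $t_0\ge2$.

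\begin{lemma}\label{step}
There are universal $N,\theta_0>0$ with the following property. If $(\ell,\sigma)$ is admissible, $\sigma\le\sigma_0$ and $\sigma\ell\ge N$, then $(\theta\ell,\sigma/2)$ is admissible for some $\theta\in[\theta_0,\frac12]$.
\end{lemma}

\begin{proof}
Take any sequence of solutions, points and admissible pairs with $\sigma\le\sigma_0$ and $\sigma\ell\to\infty$. It suffices to find one $\theta$ which works along a subsequence. We suppress the index and pass to subsequences freely. In particular $\sigma$, $\bar k$ and the other bounded parameters converge. Note that $\nu\ell\to\infty$.

\medskip\noindent{\bf a) Rescaling.}
In the variables $x=x_0+\ell\xi$, $t=t_0+\ell^2\tau/m$ we set
\[
\Psi=\frac{\phi-\bar kx}{\nu\ell},\qquad z=\Psi_\xi=\frac{k-\bar k}\nu,\qquad Z=\frac{J-j(\bar k)}\sigma,\qquad g(z)=\frac{j(\bar k+\nu z)-j(\bar k)}\sigma,
\]
and $Y(\tau)=\ell\sigma^{-2}\int_{|x-x_0|\le\ell}D\,dx$. We work on $|\xi|\le\frac12$, $|\tau|\le1$. Admissibility, \eqref{bal} and Lemma \ref{loc} give
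\begin{equation}\label{r1}
\int Y\,d\tau\le1,\qquad Z_\xi=\rho^2\Psi_\tau,\qquad\int\Psi_\tau^2\,d\xi\le CY,
\end{equation}
\begin{equation}\label{r2}
|Z-g(z)|\le\varepsilon/\sigma\le C(\sigma\ell)^{-1/3}\big(1+Y^{1/3}\big).
\end{equation}
With $\lambda=j'(\bar k)/m$ and $\mu=\sigma/m^2$ we have $\lambda+\sqrt\mu=1$ and
\[
g'(z)=|\lambda-6\bar k\mu z-3\nu\mu z^2| .
\]
The polynomial inside has a nonzero limit, because $\lambda\to0$ forces $\mu\to1$ and $|\bar k|\to q_*$. Hence $|z|\le C(1+|g(z)|)$, and $g$ converges locally uniformly to a strictly increasing, locally Lipschitz function $g_\infty$.

\medskip\noindent{\bf b) Compactness.}
Since $\phi-\vartheta$ is bounded, $\int\zeta_0z\,d\xi\to0$ at $\tau=0$. By \eqref{r1} this average is bounded for all $\tau$, so at each time $z$ is bounded at some point. Then \eqref{r1} and \eqref{r2} give $|Z|+|z|\le C(1+Y^{1/2})$. After subtracting constants, $\Psi$ is bounded in $H^1$ and converges in $C_\tau L^2_\xi$ to some $\Psi_\infty$. Let $z_\infty=\partial_\xi\Psi_\infty$.

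Fix $\Lambda>0$. At the times with $Y\le\Lambda$, the functions $Z$ are uniformly H\"older continuous in $\xi$. By \eqref{r2}, the functions $z$ then have a common modulus of continuity in $\xi$, up to an error $o(1)$. So they are uniformly close to their mollifications in $\xi$, and these converge uniformly to the mollifications of $z_\infty$. The remaining times have measure at most $1/\Lambda$. Hence $z\to z_\infty$ and $Z\to g_\infty(z_\infty)$ in measure.

The convergence of $Z$ also holds in $L^2$. Indeed, since $\Psi$ is bounded in $C_\tau L^2_\xi$, at each time every interval of length $s$ contains a point with $|z|\le C_s$. Thus $|Z|\le C_s+C\sqrt{sY}+o(1)(1+Y^{1/3})$, and
\[
\iint_{\{Y>\Lambda\}}Z^2\le C_s/\Lambda+Cs+o(1).
\]
This is small if we choose first $s$ and then $\Lambda$.

\medskip\noindent{\bf c) Continuity of the limit.}
Since $\rho^2+k^2-1\to0$ in measure, we can pass to the limit in $Z_\xi=\rho^2\Psi_\tau$. Moreover $(\kappa-\bar k)/\nu\to z_\infty$ in the sense of distributions, and $|\kappa|\le q_*$. In the following three cases the parameters denote their limits.

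If $\sigma>0$, then $|\bar k+\nu z_\infty|\le q_*$, and $\bar k\xi+\nu\Psi_\infty$ solves \eqref{PD2} in the time variable $\tau/m$. So $z_\infty$ is continuous by Lemma \ref{pdl}.

If $\sigma=\mu=0$, then $z_\infty$ solves a linear heat equation and is smooth.

If $\sigma=0<\mu$, then $|\bar k|=q_*$. The function $w=\lambda-6\bar k\mu z_\infty\in L^2$ is nonnegative because $1-3\kappa^2\ge0$, and it solves $w_\tau=\frac34(w^2)_{\xi\xi}$. Nonnegative distributional solutions of this equation in $L^2_{\rm loc}$ are continuous \cite{DK}.

So $z_\infty$ is continuous in the open rectangle in all cases. By b), the convergence $z\to z_\infty$ is then locally uniform on the times with $Y\le\Lambda$.

\medskip\noindent{\bf d) The relative energy.}
Let $\bar k',m',\nu',Q'$ belong to $(\theta\ell,\sigma/2)$, with $\theta$ small. In this step the constants may depend on $z_\infty$, but not on $\theta$. We have
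\[
(\bar k'-\bar k)/\nu\to\int\zeta_0(\xi)z_\infty(\theta\xi,0)\,d\xi .
\]
So eventually $|\bar k'-\bar k|\le C\sqrt\sigma$, and hence $C_1^{-1}\le m'/m\le C_1$. In particular $Q'\subset\{|\xi|\le\theta,\ |\tau|\le C_1\theta^2\}\subset Q$. Let $\omega(\theta)$ be the oscillation of $z_\infty$ on $Q''=\{|\xi|\le2\theta,\ |\tau|\le2C_1\theta^2\}$.

With $W(k)=\frac12k^2-\frac14k^4$ we have $E=\frac12\rho_x^2+\frac14(\rho^2+k^2-1)^2+W(k)$ and $|W''|=j'$. By \eqref{bal}, the density $\Omega=E-W(\bar k')-j(\bar k')(k-\bar k')$ satisfies
\[
\Omega_t=\partial_x\big(\rho_x\rho_t+(J-j(\bar k'))\phi_t\big)-D,\qquad|\Omega|\le\varepsilon^2+|k-\bar k'|\,|j(k)-j(\bar k')| .
\]
Choose $\tau_\pm$ with $\pm\tau_\pm\in[C_1\theta^2,2C_1\theta^2]$ and $Y(\tau_\pm)\le(C_1\theta^2)^{-1}$. We multiply by the square of a cut-off function, integrate between these two times and use Young's inequality. This gives
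\[
\iint_{Q'}D\le C\sum_\pm\int_{|\xi|\le2\theta}|\Omega(\tau_\pm)|\,dx+\frac C{(\theta\ell)^2}\iint_{Q''}\big(\rho_x^2+(J-j(\bar k'))^2\big)\,dx\,dt .
\]
Divide by $\sigma\nu\ell$. The terms with $\varepsilon^2$ and $\rho_x^2$ tend to zero by \eqref{r2}. In the other two we use the uniform convergence of $z$ at $\tau_\pm$ and the $L^2$-convergence of $Z$. We obtain
\[
\limsup\frac1{\sigma\nu\ell}\iint_{Q'}D\le C\theta\,\omega(\theta)^2 .
\]
The new pair is admissible if the quotient on the left is at most $\theta m/(4m')$, and this number is at least $\theta/(4C_1)$. Since $\omega(\theta)\to0$, every sufficiently small $\theta$ works.
\end{proof}

\subsection{Decay of the dissipation}

Let $t_0$ be large and $L=\sqrt{t_0/2}$. Starting from $(L,\sigma_0)$, Lemma \ref{step} gives admissible pairs $(\ell_n,\sigma_n)$ with $\sigma_n=2^{-n}\sigma_0$ and $\theta_0\ell_n\le\ell_{n+1}\le\ell_n/2$. We stop at the first index $n_*$ with $\sigma_{n_*}\ell_{n_*}<N$. Then
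\[
\sigma_n\le C(\ell_n/L)^\alpha\qquad\text{and}\qquad\sigma_{n_*}\le CL^{-\alpha}.
\]
The dissipation in the $n$-th cylinder is at most $\sigma_n^{3/2}\ell_n$, and in the last one it is at most $N\sigma_{n_*}^{1/2}$. As $m\le1+\sqrt{\sigma_0}$, the $n$-th cylinder contains $Q_R=\{|x-x_0|\le R,\ |t-t_0|\le R^2\}$ for $R\le\ell_n/C$. Together with \eqref{diss} this proves
\begin{equation}\label{morrey}
\frac1R\iint_{Q_R}D\le C\Big(\frac RL\Big)^\alpha\qquad(1\le R\le L).
\end{equation}

Since $A_t$ is uniformly Lipschitz, the case $R=1$ gives $\|A_t\|_\infty\le Ct^{-\alpha}$. Lemma \ref{loc} with $\ell=t^\alpha$ then gives $\|\varepsilon\|_\infty\le Ct^{-\alpha/3}$. Finally $k_x=\phi_t-2k\rho_x/\rho$. This proves \eqref{dec}.

We also obtain
\begin{equation}\label{hold}
|k(x,t)-k(x',t)|\le C\Big(\frac{1+|x-x'|}{\sqrt t}\Big)^\alpha .
\end{equation}
To see this, use \eqref{morrey} and $J_x=\rho^2\phi_t$ to pick a time in $Q_R$ at which $J$ oscillates by at most $C(R/L)^\alpha$ on $|x-x_0|\le R$. With a smaller $\alpha$ the same holds for $k$, by the bound on $\varepsilon$ and the H\"older continuity of $j^{-1}$. Between this time and $t_0$, a smooth average of $k$ over a subinterval of length comparable to $R$ changes by at most
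\[
CR^{-2}\iint_{Q_R}|\phi_t|\le C(R/L)^\alpha .
\]
So any two such averages at time $t_0$ differ by at most $C(R/L)^\alpha$. Summing over dyadic $R\ge1$, and using \eqref{dec} on the unit scale, gives \eqref{hold}.

\subsection{The passage to phase diffusion}

Consider solutions in $\E$ with phases $\phi_n$ and initial reference phases $\vartheta_{0,n}$, together with points $x_n$ and lengths $L_n\to\infty$. Put
\[
\tilde\phi_n(\xi,\tau)=L_n^{-1}\big(\phi_n(x_n+L_n\xi,L_n^2\tau)-\vartheta_{0,n}(x_n)\big).
\]
For $\tau\ge L_n^{-2}$ these functions are uniformly Lipschitz in $\xi$, and $\partial_\tau\tilde\phi_n$ is bounded in $L^2_{\rm loc}$ by \eqref{diss}. For smaller $\tau$ they are within $C/L_n$ of the rescaled $\vartheta_{0,n}$. So a subsequence converges locally uniformly on $\R\times[0,\infty)$ to some $\Phi_\infty$. Its datum is the limit of the rescaled $\vartheta_{0,n}$, and $|\partial_\xi\Phi_\infty|\le q_*$.

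By \eqref{hold}, $\partial_\xi\tilde\phi_n$ converges locally uniformly for $\tau>0$, and
\begin{equation}\label{hold2}
|\partial_\xi\Phi_\infty(\xi,\tau)-\partial_\xi\Phi_\infty(\xi',\tau)|\le C\big(|\xi-\xi'|/\sqrt\tau\big)^\alpha .
\end{equation}
By \eqref{dec}, the identity $\rho^2\phi_t=J_x$ becomes \eqref{PD2} in the limit. Any datum $\Phi_0$ with slope at most $q_*$ arises in this way, from $\vartheta_{0,n}=L_n\Phi_0(\cdot/L_n)$. Hence \eqref{PD} has a solution for every such datum. By uniqueness, all solutions satisfy \eqref{hold2}.

Suppose now that \eqref{conv} fails for every $\eta$ tending to zero. Then its left-hand side stays away from zero along a sequence of solutions and points $(x_n,t_n)$ with $t_n\to\infty$. Take $L_n=\sqrt{t_n}$, and rescale the corresponding solutions $\Phi_n$ of \eqref{PD} in the same way as $\phi_n$. They still solve \eqref{PD}, so by \eqref{contr} they converge to the same $\Phi_\infty$. By \eqref{hold2} they converge in $C^1_{\rm loc}$ at $\tau=1$. Evaluating at $(\xi,\tau)=(0,1)$ gives a contradiction. This proves Theorem \ref{th2}.

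For Corollary \ref{mix}, let $\psi_0=q_\pm x$ for $\pm x\ge0$. Under either assumption, the oscillation of $\vartheta_0-\psi_0$ on intervals of length $L$ is $o(L)$, uniformly in their position. So $\vartheta_0$ and $\psi_0$ have the same rescaled limits. In the preceding argument for the derivatives we may therefore replace $\Phi$ by the solution with datum $\psi_0$, which is self-similar by uniqueness. The statement on $\rho$ follows from \eqref{dec}. \qed

\appendix

\section{Phase slips beyond the boundary}\label{appA}

We prove Theorem \ref{th1} b). Phase slips from rolls with $q^2>1/2$ were obtained in \cite{EGW}. We need them for $q$ arbitrarily close to $q_*$. It suffices to take $d=1$.

Fix $q\in(q_*,\gamma)$ and a large integer $n$, and put $L=2\pi n/q$. Since $q^2+(\sqrt{1-q^2}-r)^2<\gamma^2$, a small open ball $\mathcal B$ around $A_q$ in $H^1(\R/L\mathbb Z)$ lies in $\E_\gamma$. Suppose that no solution starting in $\mathcal B$ ever vanishes. By Simon's convergence theorem for analytic gradient flows \cite{Si}, each of these solutions converges to an equilibrium $A$. This equilibrium has a zero or has winding number $n$. We show that in all cases the second variation of $\int E\,dx$ at $A$ takes a negative value.

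\medskip\noindent{\bf i)}
If $A$ has a zero, then $J=0$, so $A$ is real up to a constant phase, and $|A|<1$. The second variation in the constant imaginary direction is $-\int(1-|A|^2)\,dx<0$.

\medskip\noindent{\bf ii)}
Let $A$ have no zero. Consider the direction $(f+ig)A$ with $g_x=-2kf$, which is periodic if $\int kf\,dx=0$. The second variation is
\[
\int\rho^2\big(f_x^2+g_x^2+4kfg_x+2\rho^2f^2\big)\,dx=\int\rho^2\big(f_x^2+(2\rho^2-4k^2)f^2\big)\,dx .
\]
If $\rho$ is constant, then $k=q$, and $f=\cos(2\pi x/L)$ gives a negative value for large $n$.

Otherwise $\rho_x/\rho$ lies in the kernel of the last form, by translation invariance. If the minimal period of $\rho$ is at most $L/2$, this function has at least four zeros. By Sturm-Liouville theory the form then has at least three negative eigenvalues. One linear constraint cannot remove them all.

\medskip\noindent{\bf iii)}
The minimal period cannot be $L$ if $n$ is large. In that case $U_x$ has exactly two zeros per period and solves $(U_x)_{xx}+6UU_x=0$. Fix $0<\delta<q^2-q_*^2$. By Sturm's comparison theorem, $\{U>\delta\}$ is an interval of length at most $2\pi/\sqrt{6\delta}$. The function ${\rm Re}\,A$ has at least $2n$ zeros per period and solves $f_{xx}+(q_*^2+U)f=0$ with $q_*^2+U\le1$. A second comparison gives
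\[
qL/\pi=2n\le\sqrt{q_*^2+\delta}\;L/\pi+C_\delta,
\]
which is false for large $n$.

\medskip
Thus every limit has an unstable eigenvalue. Each such equilibrium has a neighborhood in which all data whose solutions stay there forever lie on a Lipschitz graph of positive finite codimension, the center-stable manifold \cite{BJ}. Countably many of these neighborhoods cover all limits. By Baire's theorem, the solution map at some integer time sends an open subset of $\mathcal B$ into one of the graphs. The range of its derivative then lies in a closed cone which is not the whole space. But this range is dense, by backward uniqueness for the adjoint linearized equation, cf.~\cite{He}. This contradiction completes the proof. \qed

\end{document}
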